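# Short proofs for radii minimal projections of polytopes and regular simplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the results of Brandenberg and Theobald on radii minimal projections. A single perturbation shows that the axis of a minimal enclosing cylinder of a polytope lies in the affine hull of the vertices on its boundary. This yields their characterization of minimal projections, with one necessary correction: the cylinder induced on a lower-dimensional section is locally minimal, but need not be minimal. We then obtain their formula for the outer $(n-1)$-radius of the regular simplex in every dimension. The underlying optimization problem is solved by an inequality in one variable and the fact that an odd number of signs cannot add up to zero.

## 1. Introduction

Let $C$ be a convex body in Euclidean space $\mathbb E^n$ and $1\le j\le n$. The *outer $j$-radius* $R_j(C)$ is the least circumradius of an orthogonal projection of $C$ onto a $j$-dimensional subspace. Equivalently, it is the least radius of a $j$-cylinder containing $C$, that is, the least $\rho$ such that $C$ lies within distance $\rho$ of some $(n-j)$-flat, the *axis*. We give new proofs of the following two theorems.

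**Theorem 1.** *Let $1\le j\le n$, let $P\subset\mathbb E^n$ be an $n$-polytope, and let $J$ be the axis of any minimal enclosing $j$-cylinder of $P$. Let $F$ be the affine hull of the vertices of $P$ on the boundary of this cylinder, and put $\nu=\dim F+1$. Then $J\subsetneq F$, and one of the following holds.*

*a) The boundary of the cylinder contains $n+1$ affinely independent vertices of $P$.*

*b) $j\ge2$, and $R_j(P)$ is the radius of a locally minimal enclosing $(j-1)$-cylinder of $P\cap H$, for some hyperplane $H$ spanned by vertices of $P$.*

*Case a) holds whenever $j=1$ or $P$ is a regular simplex. In general $\nu\ge n-j+2$, this bound is best possible, and $R_j(P)$ is the radius of a locally minimal enclosing $(j+\nu-n-1)$-cylinder of $P\cap F$.*

Brandenberg and Theobald [3, Theorem 1] state this without the inclusion $J\subsetneq F$, and with the equations $R_j(P)=R_{j-1}(P\cap H)$ and $R_j(P)=R_{j+\nu-n-1}(P\cap F)$ in place of local minimality. We do not prove these two equations, because they are false in general: Section 5 gives a tetrahedron for which both fail. All other assertions of their theorem are contained in Theorem 1. The correction does not affect their second theorem, which we prove exactly as they state it.

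**Theorem 2.** *For $n\ge2$, a regular simplex $T_1^n\subset\mathbb E^n$ of edge length $1$ satisfies*
$$
R_{n-1}(T_1^n)=\begin{cases}\sqrt{\dfrac{n-1}{2(n+1)}}&\text{for odd }n,\\[3mm] \dfrac{2n-1}{2\sqrt{2n(n+1)}}&\text{for even }n.\end{cases}
$$

The odd case is due to Pukhov [6] and Weißbach [7]. Weißbach also treated the even case [8], but an error in his argument was found in [2]. The proof in [3] is the only complete one known to us. For the other radii of regular simplices see [1], and for a recent appearance of the formula in the study of quotients of radii see [4]. Before [3], results on the vertices touching a minimal cylinder were available for $j=n$, for $j=1$ [5, Theorem 1.9], and in dimension three [2, Theorem 1].

Following [3], we pass from Theorem 2 to the problem
$$
\min\ \sum_{i=1}^{n+1}s_i^4\qquad\text{s.t.}\qquad \sum_{i=1}^{n+1}s_i=0,\quad \sum_{i=1}^{n+1}s_i^2=1,\quad \sum_{i=1}^{n+1}s_i^3=0. \tag{1.1}
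$$
The steps before and after this reduction become much shorter.

- In [3], the axis is moved by several rotations and translations, chosen according to its position relative to a hyperplane. The argument also draws on [5] and on known radii of regular simplices. We keep the idea of moving the axis towards a hyperplane, but use one linear map for all positions and need no prior results on radii.
- In [3], the even case of (1.1) is reduced by Lagrange multipliers to a mixed-integer problem in six variables, which is solved by elimination and a chain of rational inequalities. We replace all of this by summing the one-variable inequality (4.3).

Section 2 fixes notation. Theorem 1 is proved in Section 3 and Theorem 2 in Section 4. Section 5 contains the counterexample.

## 2. Preliminaries

We write $x\cdot y$ for the scalar product, $x^2=x\cdot x=\|x\|^2$, $\mathbb B^n$ for the unit ball, and $e^{(i)}$ for the $i$-th unit vector. A *$k$-flat* is a $k$-dimensional affine subspace.

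A *$j$-cylinder* with axis $J$ and radius $\rho>0$ is the set $J+\rho\mathbb B^n$, where $J$ is an $(n-j)$-flat. It is convex, so it contains a polytope as soon as it contains the vertices. Minimal enclosing cylinders exist by compactness. An enclosing cylinder is *locally minimal* if no flat sufficiently close to its axis is the axis of an enclosing $j$-cylinder of smaller radius. For lower-dimensional convex sets, cylinders and radii are taken relative to the affine hull.

The vertices of a polytope on the boundary of an enclosing cylinder are its *contact vertices*. Under projection along the axis, these are the vertices mapped onto the enclosing sphere. A cylinder *circumscribes* a simplex if every vertex is a contact vertex.

As in [3, 7], we work with the regular simplex of edge length $\sqrt2$,
$$
\mathbf T^n=\operatorname{conv}\{e^{(1)},\dots,e^{(n+1)}\}\subset\mathcal H=\Big\{x\in\mathbb E^{n+1}:\sum_i x_i=1\Big\}.
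$$
Its vertices have distance $\sqrt{n/(n+1)}$ from its centroid. Hence $R_j(\mathbf T^n)<1$ for all $j$.

## 3. Minimal $j$-cylinders and their contact vertices

The center of the smallest ball containing a polytope lies in the affine hull of the contact vertices. The next lemma extends this familiar fact to cylinders.

**Lemma 3.** *Let $J$ be the axis of a minimal enclosing $j$-cylinder of an $n$-polytope $P\subset\mathbb E^n$. Then every hyperplane $H$ containing all contact vertices contains $J$.*

*Proof.* Put $\rho=R_j(P)$, choose coordinates with $H=\{x:x_n=0\}$, and suppose that some $q\in J$ has $q_n\ne0$.

For a contact vertex $v$, let $p=p(v)$ be the nearest point of $J$ and put $u=u(v)=p-v$. Then $u$ is orthogonal to $J$, $\|u\|=\rho>0$, and $e^{(n)}\cdot u=p_n$. Choose $w$ close to $e^{(n)}$ and outside the finitely many hyperplanes $u(v)^\perp$. Then, for every contact vertex,
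$$
w\cdot u\ne0,\qquad\text{and}\qquad p_n\,(w\cdot u)>0\ \text{ if }p_n\neq0 .
$$
For small $t>0$ the map $x\mapsto x-tx_nw$ is invertible, so
$$
J_t=\{x-t\,x_n\,w:\ x\in J\}
$$
is an $(n-j)$-flat. We claim that for small $t>0$ every vertex $v$ satisfies $\operatorname{dist}(v,J_t)<\rho$. This contradicts the minimality of $\rho$.

If $v$ is not a contact vertex, the claim holds by continuity. If $v$ is a contact vertex with $p_n\ne0$, then
$$
\operatorname{dist}(v,J_t)^2\le(u-tp_nw)^2=\rho^2-2t\,p_n(w\cdot u)+O(t^2)<\rho^2 .
$$
If $v$ is a contact vertex with $p_n=0$, then $p\in J_t$. The vector $q-p-tq_nw$ is parallel to $J_t$, and its scalar product with $u$ is $-tq_n(w\cdot u)\ne0$. So $p$ is not the point of $J_t$ nearest to $v$, and again $\operatorname{dist}(v,J_t)<\rho$. ∎

**Corollary 4.** *Every minimal enclosing $j$-cylinder of $\mathbf T^n$ circumscribes $\mathbf T^n$.*

*Proof.* If $e^{(i)}$ is not a contact vertex, then by Lemma 3 the axis lies in $\{x\in\mathcal H:x_i=0\}$. Its distance from $e^{(i)}$ is then at least $1$, whereas $R_j(\mathbf T^n)<1$. ∎

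Corollary 4 is all that Theorem 2 requires from this section.

*Proof of Theorem 1.* Put $\rho=R_j(P)$. A flat is the intersection of the hyperplanes containing it, so Lemma 3 gives $J\subset F$. The contact vertices do not lie on $J$, so $J\ne F$. Hence $\nu-1>n-j$, that is, $\nu\ge n-j+2$. For $j=1$ this is a). For regular simplices, a) is Corollary 4.

Let $G\supset F$ be a flat spanned by vertices of $P$. Relative to $G$, the flat $J$ is the axis of a $(j+\dim G-n)$-cylinder of radius $\rho$ enclosing $P\cap G$. If an $(n-j)$-flat $J'\subset G$ is close to $J$, then all non-contact vertices of $P$ have distance less than $\rho$ from $J'$. By the minimality of $\rho$, some contact vertex has distance at least $\rho$ from $J'$, and this vertex lies in $P\cap G$. So the cylinder is locally minimal for $P\cap G$.

Taking $G=F$ gives the last assertion of the theorem. If a) fails, then $j\ge2$, and we can add vertices of $P$ to the contact vertices until they span a hyperplane $H$. Taking $G=H$ gives b).

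For sharpness, we construct a configuration of the kind described in [3]. Let $Q$ be an $(n-j+1)$-simplex in $\mathbb E^n$, and let $J\subset\operatorname{aff}Q$ be the axis of a minimal enclosing $1$-cylinder of $Q$, of radius $\rho$. Then $\dim J=n-j$. Extend $Q$ to an $n$-simplex $S$ by adding $j-1$ vertices at distance less than $\rho$ from $J$. The orthogonal projection onto $\operatorname{aff}Q$ maps any $(n-j)$-flat into an $(n-j)$-flat of $\operatorname{aff}Q$, without increasing its distance from any point of $Q$. Therefore $R_j(S)\ge\rho$, and $J+\rho\mathbb B^n$ is minimal for $S$. Its contact vertices are among the $n-j+2$ vertices of $Q$. ∎

## 4. Reduction to an optimization problem and its solution

We first repeat the computation from [3] that leads to (1.1). All sums run over $1\le i\le n+1$.

Every line in $\mathcal H$ can be written as $J=p+\mathbb Rs$ with
$$
\sum s_i=0,\qquad \sum s_i^2=1,\qquad\sum p_i=1,\qquad p\cdot s=0 .
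$$
Then
$$
\operatorname{dist}(e^{(i)},J)^2=(e^{(i)}-p)^2-s_i^2=1+p^2-(2p_i+s_i^2).
$$
The numbers $2p_i+s_i^2$ add up to $3$. Hence $J$ is the axis of a circumscribing cylinder if and only if
$$
2p_i=\frac3{n+1}-s_i^2\qquad\text{for all }i. \tag{4.1}
$$
Given $s$ with $\sum s_i=0$ and $\sum s_i^2=1$, the point $p$ defined by (4.1) satisfies
$$
\sum p_i=1,\qquad 2\,p\cdot s=-\sum s_i^3,\qquad 4p^2=\frac3{n+1}+\sum s_i^4 .
$$
So the unit directions of circumscribing $(n-1)$-cylinders are exactly the feasible points of (1.1), and the corresponding radius is given by
$$
\rho^2=1+p^2-\frac{3}{n+1}=1-\frac9{4(n+1)}+\frac14\sum s_i^4 . \tag{4.2}
$$

**Lemma 5.** *The optimal value of (1.1) is $1/(n+1)$ for odd $n$ and $1/n$ for even $n$.*

*Proof.* These values are attained by the unit vectors in the directions $(1,-1,\dots,1,-1)$ and $(1,-1,\dots,1,-1,0)$, respectively. For odd $n$, the lower bound is the Cauchy–Schwarz inequality $1=(\sum s_i^2)^2\le(n+1)\sum s_i^4$.

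Let $n$ be even. For real $x$, put $\sigma(x)=1$ if $x\ge0$ and $\sigma(x)=-1$ otherwise. Since $|x|+2\le2(|x|+1)^2$, we have
$$
\big|\,x^3-3x+2\sigma(x)\,\big|=(|x|-1)^2(|x|+2)\le2\,(x^2-1)^2 . \tag{4.3}
$$
Let $s$ be feasible and put $x_i=\sqrt n\,s_i$, so that $\sum x_i=\sum x_i^3=0$ and $\sum x_i^2=n$. The number $n+1$ of signs $\sigma(x_i)$ is odd, so their sum is a nonzero integer. Therefore
$$
1\le\Big|\sum\sigma(x_i)\Big|=\frac12\Big|\sum\big(x_i^3-3x_i+2\sigma(x_i)\big)\Big|\le\sum(x_i^2-1)^2=n^2\sum s_i^4-n+1 .
$$
Hence $\sum s_i^4\ge1/n$. ∎

*Proof of Theorem 2.* By Corollary 4, $R_{n-1}(\mathbf T^n)$ is the least radius of a circumscribing $(n-1)$-cylinder. By (4.2) and Lemma 5, its square is
$$
1-\frac9{4(n+1)}+\frac1{4(n+1)}=\frac{n-1}{n+1}
$$
for odd $n$, and
$$
1-\frac9{4(n+1)}+\frac1{4n}=\frac{(2n-1)^2}{4n(n+1)}
$$
for even $n$. Dividing the radius by the edge length $\sqrt2$ gives the theorem. ∎

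**Remark 6.** The cubic $(3x-x^3)/2$ behind (4.3) is the approximation of the sign function known from the Newton–Schulz iteration. Equality in (4.3) holds only for $x\in\{0,\pm1\}$. Together with the equality case of the Cauchy–Schwarz inequality, this shows that the directions given in the proof of Lemma 5 are the only optimal ones, up to permuting coordinates.

## 5. Local versus global minimality

For $j=n$ the axis is a point, and the enclosing radius is a convex function of this point. Local minima are then global, and the equations stated in [3, Theorem 1] follow from Theorem 1. In general they fail. The proof of [3, Lemma 6] omits the possibility that $J$ lies in $H$ without being an optimal axis for $P\cap H$. This can happen because a better axis for the section may be far from a vertex outside $H$.

**Proposition 7.** *Let $S\subset\mathbb E^3$ be the tetrahedron with vertices*
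$$
a=(0,1,0),\qquad b^\pm=(\pm\tfrac12,-1,0),\qquad c=(8,0,\tfrac12).
$$
*Then $\mathcal C=\{x:x_2^2+x_3^2\le1\}$ is a minimal enclosing $2$-cylinder of $S$ with only three contact vertices, but $R_1(S\cap H)<1=R_2(S)$ for every two-dimensional section $S\cap H$.*

*Proof.* The cylinder $\mathcal C$ contains $S$, and $S$ meets its boundary exactly in $\{a\}\cup[b^-,b^+]$.

To prove minimality, let $\pi$ be the orthogonal projection along a unit vector $u$, so that $\|\pi x\|^2=x^2-(x\cdot u)^2$. It suffices to show that $\pi S$ has diameter at least $2$.

- If $|u_2|\le\frac14$, both terms of $(a-b^\pm)\cdot u=\mp\frac12u_1+2u_2$ have absolute value at most $\frac12$. For one choice of sign, so does their sum. For this choice, $\|\pi(a-b^\pm)\|^2\ge\frac{17}4-\frac14=4$.
- If $|u_2|>\frac14$, then $c_2=0$ gives $(c\cdot u)^2\le c^2(1-u_2^2)$. Hence $\|\pi c\|^2\ge c^2u_2^2>4$, and both $0$ and $c$ belong to $S$.

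Thus $R_2(S)=1$.

Now suppose that a section $S\cap H$ has width at least $2$ in the plane $H$. Choose a unit vector $d$ parallel to $H$ with $d_1=0$. Since $|d\cdot x|\le1$ on $\mathcal C$, the section contains points $x,y$ with $d\cdot x=1$ and $d\cdot y=-1$. These lie on the boundary of $\mathcal C$ and satisfy $(x_2,x_3)=-(y_2,y_3)=(d_2,d_3)$. It follows that $d=\pm e^{(2)}$ and that one of $x,y$ equals $a$. So $H$ contains $a$ and the midpoint $m=(0,-1,0)$ of $[b^-,b^+]$.

If $H$ contains $[b^-,b^+]$, the section is $\operatorname{conv}\{a,b^-,b^+\}$, which has width at most $1$. Otherwise $H$ meets the facet opposite $a$ in a segment $[m,z]$, and the section is the triangle $\operatorname{conv}\{a,m,z\}$. Its angle at one of $a,m$ is acute, so the altitude from the other is shorter than $\|a-m\|=2$. In both cases the width is less than $2$, a contradiction. ∎

A one-dimensional plane section of $S$ is an edge, and no edge has length $2$. So for $P=S$ and $j=2$, case a) fails and no plane $H$ satisfies $R_2(S)=R_1(S\cap H)$. Since $\nu=3$, this refutes both equations in [3, Theorem 1].
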